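\documentclass[twoside, 12pt]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}

\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}

\title{D-modules on flag varieties in positive characteristic\\ and the Coxeter number}
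\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\sc Abstract:}
Let $X$ be a flag variety of a simple group with Coxeter number $h$ in
characteristic $p$. We prove that D-modules on $X$ have no cohomology above
degree $\dim X-h+1$, for $p\ge h$ in the simply laced types and for large $p$
in the other types. The bound is attained on all symplectic and odd orthogonal
Grassmannians, as well as on ordinary Grassmannians and spinor varieties. As an
application we compute the cohomological dimension of the complement of the
diagonal in $X\times X$ for these varieties.

\section*{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$,
and let $\D_X$ be Grothendieck's sheaf of differential operators. By a
\emph{D-module} we mean a left $\D_X$-module that is quasi-coherent over
$\O_X$. The \emph{D-cohomological dimension} $\cd_D X$ is the largest $i$ such
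that $H^i(X,\M)\ne 0$ for some D-module $\M$. A flag variety is D-affine
exactly when $\cd_DX=0$.

In characteristic zero this number vanishes for every flag variety, by the
theorem of Beilinson and Bernstein \cite{BB}. In characteristic $p$ it vanishes
for projective spaces and ${\rm SL}_3/B$ \cite{Ha}, for ${\rm Sp}_4/B$ with $p$
odd \cite{Sa}, and for quadrics of odd dimension $n\le p$ \cite{La}. It does
not vanish for $\Gr(2,5)$ \cite{KL}, nor for quadrics of even dimension at
least $4$ with $p$ odd \cite{Ra}. In this paper we bound $\cd_D X$ for all flag
varieties.

Let $G$ be a simple, simply connected group over $k$, where
$\operatorname{char} k=p>0$. Let $P\ne G$ be a reduced parabolic subgroup, and
set $X=G/P$ and $n=\dim X$. We write $h$ and $h^\vee$ for the Coxeter number
and the dual Coxeter number of $G$. They are equal if $G$ is simply laced.

\begin{Theorem}\label{main}
There is a constant $p_0$, depending only on the root system of $G$, with the
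following property. Assume that one of the following holds:
\begin{enumerate}
\item $p\ge h$ and $d=n-h^\vee+1$,
\item $p\ge p_0$ and $d=n-h+1$.
\end{enumerate}
Then for every coherent sheaf $E$ on $X$ the natural map
$$H^i(X,E)\to H^i(X,E\otimes_{\O_X}\D_X)$$
is an isomorphism for all $i>d$. Moreover, $\cd_DX\le d$.
\end{Theorem}

The bound $n-h+1$ is sharp for every Grassmannian of type $A$, $B$ or $C$. Let
$\IG(a,2m)$ and $\OG(a,N)$ be the Grassmannians of isotropic $a$-dimensional
subspaces for a symplectic and for a quadratic form. Let $S_m$ be a connected
component of $\OG(m,2m)$.

\begin{Theorem}\label{sharp}
We have $\cd_DX=n-h+1$ in the following cases:
$$
\begin{array}{l|c|l}
X&\cd_DX&\hbox{characteristic}\\
\hline
\IG(a,2m)\hbox{ and }\OG(a,2m+1)&(a-1)(4m-3a-2)/2&p\ge p_0\\
\hbox{spinor variety }S_m,\ m\ge 3&(m-2)(m-3)/2&p\ge 2m-2\\
\Gr(a,N)&(a-1)(N-a-1)&p\ge N\\
\hbox{quadric }Q_{2m},\ m\ge 2&1&p\ge 2m
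\end{array}
$$
For these varieties the inequality $\cd_DX\ge n-h+1$ holds in every positive
characteristic.
\end{Theorem}

The last line goes back to R\c{a}czka \cite{Ra}, who proved the non-vanishing
for odd $p$ and remarked on the vanishing in higher degrees. The difference
between odd and even quadrics found in \cite{La} and \cite{Ra} has a uniform
explanation. In our proof $2h-2$ enters as the dimension of the smallest
non-zero \emph{special} nilpotent orbit, and the minimal nilpotent orbit is
special in type $D$ but not in type $B$.

\medskip

The theorems above have a consequence that does not mention differential
operators. For a variety $Y$, let $\cd Y$ be the largest degree in which some
coherent sheaf on $Y$ has non-zero cohomology. Speiser \cite{Sp} showed that
the complement of the diagonal in $\PP^n\times\PP^n$ has cohomological
dimension $2n-2$ in characteristic zero, but only $n-1$ in positive
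characteristic. The latter fact rests on the Peskine--Szpiro vanishing theorem,
which needs the homogeneous coordinate ring to be regular. We extend it to flag
varieties.

\begin{Corollary}\label{diagonal}
Let $\Delta\subset X\times X$ be the diagonal. Then
$\cd(X\times X\setminus\Delta)$ is at most $2n-h^\vee$ if $p\ge h$, and at most
$2n-h$ if $p\ge p_0$. In all the cases of Theorem \ref{sharp} it equals $2n-h$.
\end{Corollary}

In \cite{La} and \cite{Ra} the cohomology of $\D_X$ is studied by decomposing
Frobenius push-forwards into indecomposable bundles. We use only their
composition factors; Andersen and Kaneda \cite{AK} took this point of view in
type $B_2$. The first case of Theorem \ref{main} comes from two facts. A weight
estimate shows that a cohomology class of degree greater than $n-h^\vee+1$
generates a finite dimensional module over the distribution algebra of $G$. On
the other hand, the linkage principle shows that a non-zero class represented
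by operators that kill the constants cannot generate such a module. In the
second case we combine the same composition factors with the theory of
primitive ideals in characteristic zero.

We do not obtain vanishing for $p<h$, and our constant $p_0$ is not explicit.
We also do not determine $\cd_DX$ for all $G/P$. For example, for $\OG(a,2m)$
with $2\le a\le m-2$ and $p\ge h$ we show only that it is $n-h$ or $n-h+1$.

\medskip

The paper is organized as follows. Section 1 collects facts about differential
operators. In Section 2 we study composition factors of Frobenius
push-forwards. In Section 3 we prove Theorem \ref{main}, and in Section 4 we
prove Theorem \ref{sharp}. Section 5 contains the proof of Corollary
\ref{diagonal}.

\section{Differential operators on flag varieties}

\subsection{Notation}

We fix a maximal torus and a Borel subgroup $T\subset B\subset P$. As in
\cite{Ja}, the roots of $B$ are negative. Let $\Lambda$ be the weight lattice,
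$W$ the Weyl group, $\rho$ the half sum of the positive roots and $\theta$ the
highest root. We fix a $W$-invariant Euclidean norm on $\Lambda$. A weight is
\emph{singular} if it is orthogonal to some root.

We always write $q=p^s$. Let $\Lambda_s$ be the set of weights $\mu$ with
$0\le\langle\mu,\alpha^\vee\rangle<q$ for all simple roots $\alpha$. Let
$L(\mu)$ be the simple $G$-module of highest weight $\mu$, and let $G_s$ be the
$s$-th Frobenius kernel. The modules $L(\mu)$ with $\mu\in\Lambda_s$ form a
complete list of the simple $G_s$-modules. We write $V^{[s]}$ for the $s$-th
Frobenius twist of a module $V$.

The groups $G$, $P$ and the variety $X$ are defined over $\ZZ$. We denote by
$F:X\to X$ the resulting $k$-linear Frobenius morphism. Thus $F^s$ can be
identified with the projection $G/P\to G/G_sP$.

\subsection{Operators that kill the constants}

The sheaf $\D=\D_X$ has two exhaustive filtrations. The filtration
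$\D^{\le m}$ by order has the divided powers $\Gamma^mT_X$ as its quotients.
The second filtration is $\D^s=\cHom_{\O_X^q}(\O_X,\O_X)$, where $\O_X^q$ is
the sheaf of $q$-th powers (see \cite{Ha}).

Let $\D_+\subset\D$ be the sheaf of operators $\delta$ with $\delta(1)=0$. Then
$\D=\O_X\oplus\D_+$ as a left $\O_X$-module, so $\D_+$ is flat. The first
assertion of Theorem \ref{main} says that
\begin{equation}\label{goal}
H^i(X,E\otimes\D_+)=0\quad\hbox{for all } i>d.
\end{equation}
Set $\D_+^s=\D_+\cap\D^s$. For a line bundle $L$ we have
\begin{equation}\label{level}
L\otimes\D_+^s=\cHom_{\O_X^q}(\O_X/\O_X^q,L).
\end{equation}
We will use without comment that cohomology on $X$ commutes with filtered
colimits.

The distribution algebra $\Dist(G)=\bigcup_s\Dist(G_s)$ acts on $\O_X$ by
differential operators and preserves each subsheaf $\O_X^q$. The subalgebra
$\Dist(G_s)$ acts $\O_X^q$-linearly. For a root subgroup $U_\alpha$, the
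algebra $\Dist(U_\alpha)$ has a basis of divided powers $x_\alpha^{(j)}$,
$j\ge0$. The element $x_\alpha^{(j)}$ has weight $j\alpha$ and acts by an
operator of order at most $j$.

Precomposition $\delta\mapsto\delta\circ u$ makes $H^i(X,L\otimes\D_+)$ a right
$\Dist(G)$-module. Since $L$ is $G$-linearized, this space is also a rational
$G$-module. The two structures are related by
\begin{equation}\label{compat}
g(\xi u)=g(\xi)\,{\rm Ad}(g)u,\qquad g\in G,\ u\in\Dist(G).
\end{equation}

\subsection{D-quasi-affinity}

The first part of the next lemma is essentially due to Haastert \cite{Ha}. We
include the short proof.

\begin{Lemma}\label{quasi}
Every D-module on $X$ is a quotient of a direct sum of copies of $\D$.
Consequently, if $E$ is a vector bundle with $H^i(X,E\otimes\D)=0$ for all
$i>d$, then $H^i(X,E\otimes\M)=0$ for all $i>d$ and all D-modules $\M$.
\end{Lemma}

\begin{proof}
Every D-module is a quotient of a direct sum of modules $\D\otimes L^{-1}$,
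where $L$ runs over line bundles. We have
$\D^s\otimes L^{-1}=(F^s)^*(F^s_*L)^*$. So it suffices to show that
$(F^s_*L)^*$ is globally generated for large $s$.

Let $\pi:G/B\to X$ be the projection. For large $s$, the bundle $\pi^*L$ is a
subbundle of a direct sum of copies of the line bundle $\L((q-1)\rho)$. The
bundle $F^s_*\L((q-1)\rho)$ is trivial by the Andersen--Haboush theorem
\cite[II.3.18--19]{Ja}. Since $\pi$ is smooth, $\pi^*F^s_*L$ is a subbundle of
$F^s_*\pi^*L$, and hence of a trivial bundle. Thus $\pi^*(F^s_*L)^*$ is
globally generated. As $\pi_*\O_{G/B}=\O_X$, the same holds for $(F^s_*L)^*$.

The second assertion follows from the first by descending induction on $i$.
\end{proof}

\begin{Corollary}\label{reduction}
To prove Theorem \ref{main} it suffices to prove (\ref{goal}) when $E$ is a
line bundle.
\end{Corollary}

\begin{proof}
Every coherent sheaf is a quotient of a direct sum of line bundles, and $\D_+$
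is flat. So descending induction on $i$ gives (\ref{goal}) for all coherent
$E$. In both cases of the theorem we have $d\ge0$. Kempf's vanishing theorem
then gives $H^i(X,\D)=H^i(X,\O_X)=0$ for $i>d$, and Lemma \ref{quasi} gives
$\cd_DX\le d$.
\end{proof}

\section{Composition factors of Frobenius push-forwards}

For $\lambda\in\Lambda$ set $\hat Z_s(\lambda)=\ind_B^{G_sB}\lambda$. The
associated bundle on $G/G_sB$ is the push-forward of $\L(\lambda)$ from $G/B$.
We need three facts from \cite[II.9.2, II.9.6, II.9.15]{Ja}:
\begin{enumerate}
\item The character of $\hat Z_s(\lambda)$ is that of the Steinberg module
$L((q-1)\rho)$, shifted by $\lambda-(q-1)\rho$.
\item The simple $G_sB$-modules are the $L(\mu)\otimes q\nu$ with
$\mu\in\Lambda_s$ and $\nu\in\Lambda$.
\item (Linkage.) If $\kappa\in\Lambda_1$ and $L(\kappa)$ is a $G_1$-composition
factor of $\hat Z_1(\nu)$, then $\kappa+\rho\in W(\nu+\rho)+p\Lambda$.
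\end{enumerate}
The constant functions form a trivial submodule $k\subset\hat Z_s(0)$.

\begin{Lemma}\label{norm}
If $L(\mu)\otimes q\nu$ is a composition factor of $\hat Z_s(\lambda)$, then
$$q\,|\nu+\rho|\le|\lambda+\rho|+(q-1)|\rho|.$$
If it is a composition factor of $\hat Z_s(0)/k$, then $|\nu+\rho|<|\rho|$ and
$\nu+\rho$ is singular.
\end{Lemma}

\begin{proof}
For each $w\in W$ we can write $w\mu+q\nu=\lambda-(q-1)\rho+\gamma_w$, where
$\gamma_w$ is a weight of $L((q-1)\rho)$. In particular,
$|\gamma_w|\le(q-1)|\rho|$. Averaging over $W$ we get
$$q(\nu+\rho)=\lambda+\rho+\frac1{|W|}\sum_{w\in W}\gamma_w,$$
which gives the first inequality.

For $\lambda=0$ it reads $|\nu+\rho|\le|\rho|$. Equality forces
$\gamma_w=(q-1)\rho$ for all $w$, and so $\mu=\nu=0$. But the weight $0$ has
multiplicity one in $\hat Z_s(0)$, so it does not occur in $\hat Z_s(0)/k$.
Finally, a non-singular weight is conjugate to $\rho+\kappa$ with $\kappa$
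dominant, so its norm is at least $|\rho|$.
\end{proof}

The next proposition is the only place where we use the assumption $p\ge h$.

\begin{Proposition}\label{idempotent}
Assume that $p\ge h$ and let $\mu\in\Lambda_s$. Then there is
$z\in\Dist(G_{s+1})$ such that $zL(\mu)\ne0$ and $z(\O_X)\subset\O_X^q$.
\end{Proposition}

\begin{proof}
The algebra $\Dist(G_{s+1})$ is finite dimensional. So it contains an
idempotent $z$ that acts non-trivially on $L(\mu)$ and kills all the other
simple modules. Being an idempotent, $z$ kills every finite dimensional module
that does not have $L(\mu)$ as a composition factor.

The projection $G/B\to X$ is equivariant and Zariski locally trivial. A local
function on $X$ is therefore a $q$-th power if its pull-back is, and we can
assume that $X=G/B$. As an $\O_X^{pq}$-module, $\O_X/\O_X^q$ is then the
homogeneous vector bundle on $G/G_{s+1}B$ associated to
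$$V=\ind_{G_sB}^{G_{s+1}B}\bigl(\hat Z_s(0)/k\bigr).$$
This induction functor is exact. By the tensor identity and Lemma \ref{norm},
$V$ has a filtration with quotients $L(\mu')\otimes\hat Z_1(\nu)^{[s]}$, where
$\mu'\in\Lambda_s$ and $\nu+\rho$ is singular. By Steinberg's tensor product
theorem and linkage, the $G_{s+1}$-composition factors of such a quotient have
the form $L(\mu'+q\kappa)$, with $\kappa\in\Lambda_1$ and
$\kappa+\rho\in W(\nu+\rho)+p\Lambda$.

Hence $p$ divides $\langle\kappa+\rho,\alpha^\vee\rangle$ for some root
$\alpha$. Since $0<|\langle\rho,\alpha^\vee\rangle|\le h-1<p$, we have
$\kappa\ne0$. So $\mu'+q\kappa\notin\Lambda_s$, and $L(\mu)$ is not a
$G_{s+1}$-composition factor of $V$.

The other fibres of our bundle are twists of $V$ by elements of $G$. They have
the same $G_{s+1}$-composition factors, because simple $G_{s+1}$-modules extend
to $G$. Thus $z$ acts on $\O_X/\O_X^q$ as a vector bundle endomorphism that
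vanishes in every fibre. Since $G/G_{s+1}B$ is reduced, this endomorphism is
zero.
\end{proof}

Let $\Sigma$ be the finite set of weights $\nu$ that are dominant for the Levi
factor of $P$ and satisfy $|\nu+\rho|\le|\rho|$. For $\nu\in\Sigma$, choose a
$P_\ZZ$-stable lattice in the simple $P_{\mathbb Q}$-module of highest weight
$\nu$. Let $E_\nu$ be the associated bundle on $X_\ZZ$. We use the same symbol
for its base changes. For large $p$ the reductions of all these lattices are
simple $P$-modules.

\begin{Proposition}\label{filtration}
Assume that $p$ is large in the above sense.
\begin{enumerate}
\item For every $s$, the bundle $F^s_*\O_X/\O_X$ has a filtration with
quotients $E_\nu$, where $\nu\in\Sigma$ and $\nu+\rho$ is singular.
\item For a line bundle $L$ and all large $s$, the bundle $F^s_*L$ has a
filtration with quotients $E_\nu$, where $\nu\in\Sigma$.
\end{enumerate}
\end{Proposition}

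\begin{proof}
Let $L$ correspond to the character $\lambda$ of $P$. Then $F^s_*L$ is the
bundle on $G/G_sP$ associated to $\ind_P^{G_sP}\lambda$. Every simple
$G_sP$-module has the form $L(\mu)\otimes V^{[s]}$, where $\mu\in\Lambda_s$ and
$V$ is a simple $P$-module. This follows by considering an isotypic component
of its $G_s$-socle. Since $L(\mu)$ is a $G$-module, the associated bundle is a
direct sum of copies of the bundle on $X$ associated to $V$.

Let $L(\mu)\otimes V^{[s]}$ be a composition factor of $\ind_P^{G_sP}\lambda$,
and let $\nu$ be the highest weight of $V$. Restriction of functions embeds
$\ind_P^{G_sP}\lambda$ into $\hat Z_s(\lambda)$ as a $G_sB$-module. So
$L(\mu)\otimes q\nu$ is a composition factor of $\hat Z_s(\lambda)$. Since
$\Lambda$ is discrete, Lemma \ref{norm} gives $\nu\in\Sigma$ for large $s$.
This proves the second assertion. For $\lambda=0$ the embedding preserves the
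constants, so the first assertion follows from the second part of Lemma
\ref{norm}.
\end{proof}

\section{Vanishing theorems}

\subsection{A weight estimate}

In this subsection $p$ is arbitrary and $L$ is a line bundle on $X$.

\begin{Lemma}\label{weights}
There is a constant $C$, depending on $L$, such that for all $m\ge0$ and
$i>n-h^\vee+1$ every weight $\gamma$ of $H^i(X,L\otimes\Gamma^mT_X)$ satisfies
$\langle\gamma,\theta^\vee\rangle\le m+C$.
\end{Lemma}

\begin{proof}
For a $T$-fixed point $x\in X$, let $\Phi_x$ be the set of weights of the
tangent space $T_xX$. These are the roots that do not occur in the stabilizer
of $x$. The point $x$ has a $T$-stable open neighbourhood which is an affine
space with coordinates $t_\beta$ of weight $-\beta$, $\beta\in\Phi_x$. On this
neighbourhood every homogeneous bundle $E$ is $T$-equivariantly isomorphic to
the trivial bundle with fibre $E_x$. The orbit $C_x$ of $x$ under the positive
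Borel subgroup is given there by the equations $t_\beta=0$ for $\beta<0$.

It follows that the local cohomology of $E$ along $C_x$ is concentrated in
degree $\codim C_x$. In this degree it is the tensor product of $E_x$ with the
span of the monomials
$$\prod_{\beta\in\Phi_x,\ \beta>0}t_\beta^{a_\beta}
\prod_{\beta\in\Phi_x,\ \beta<0}t_\beta^{-a_\beta-1},\qquad a_\beta\ge0.$$
The weight of such a monomial is a sum of negative roots, so it pairs
non-positively with $\theta^\vee$. The Grothendieck--Cousin complex of the
Bruhat decomposition \cite{Ke} shows that $H^i(X,E)$ is a $T$-subquotient of
$\bigoplus H^i_{C_x}(E)$, where the sum is over the cells of codimension $i$.
So it is enough to bound the weights of $L_x\otimes\Gamma^m(T_xX)$ for those
$x$ with $\codim C_x>n-h^\vee+1$.

We claim that $\theta\notin\Phi_x$ for such $x$. Every root $\beta\ne\theta$
satisfies $\langle\beta,\theta^\vee\rangle\le1$. Since
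$\langle\rho,\theta^\vee\rangle=h^\vee-1$, equality holds for exactly
$2h^\vee-4$ roots, all of them positive. They split into $h^\vee-2$ pairs
$\{\beta,\theta-\beta\}$. Suppose that $\theta\in\Phi_x$. The roots of a
parabolic subgroup form a closed subset of the root system, so $\Phi_x$
contains a member of each pair. Hence $\Phi_x$ contains at least $h^\vee-1$
positive roots, and $\codim C_x\le n-h^\vee+1$. This proves the claim.

Thus all weights of $T_xX$ pair with $\theta^\vee$ to at most $1$, and all
weights of $\Gamma^m(T_xX)$ pair with it to at most $m$. We can take for $C$
the largest pairing of $\theta^\vee$ with the weight of a fibre $L_x$.
\end{proof}

\begin{Proposition}\label{finite}
If $i>n-h^\vee+1$, then every $\xi\in H^i(X,L\otimes\D_+)$ generates a finite
dimensional right $\Dist(G)$-module.
\end{Proposition}

\begin{proof}
We first show that $\xi x_\theta^{(j)}=0$ for large $j$. We can assume that
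$\xi$ has weight $\gamma$ and comes from $H^i(X,L\otimes\D_+^{\le m})$. Then
$\xi x_\theta^{(j)}$ has weight $\gamma+j\theta$ and comes from
$H^i(X,L\otimes\D_+^{\le m+j})$. The sheaf $L\otimes\D_+^{\le m+j}$ has an
equivariant filtration with quotients $L\otimes\Gamma^lT_X$, $1\le l\le m+j$.
So if $\xi x_\theta^{(j)}\ne0$, then Lemma \ref{weights} gives
$$\langle\gamma,\theta^\vee\rangle+2j\le m+j+C.$$
This fails for large $j$. Hence $\Dist(U_\theta)$ acts locally finitely. By
(\ref{compat}), the same holds for every conjugate of $U_\theta$.

The Lie algebras of these conjugates span the Lie algebra of $G$. Indeed, their
span is a $G$-submodule containing the long root vectors. Brackets of long and
short root vectors give the short root vectors. Brackets of opposite root
vectors span the Lie algebra of $T$, because $G$ is simply connected.

So there are conjugates $U_1,\dots,U_r$ of $U_\theta$ for which the
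multiplication map $U_1\times\dots\times U_r\to G$ is \'etale at the identity.
Then $\Dist(G)$ is spanned by the products $u_1\cdots u_r$ with
$u_l\in\Dist(U_l)$. Applying local finiteness $r$ times, we see that
$\xi\Dist(G)$ is finite dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $p\ge h$}

By Corollary \ref{reduction} we need to show that $H^i(X,L\otimes\D_+)=0$ for
every line bundle $L$ and every $i>n-h^\vee+1$. Suppose that $\xi$ is a
non-zero element of this group. By Proposition \ref{finite}, the module
$V=\xi\Dist(G)$ is finite dimensional. Its dual $V^*$ is a finite dimensional
left $\Dist(G)$-module, and so a $G$-module \cite[II.1.20]{Ja}. Let $L(\mu)$ be
one of its composition factors.

Choose $s$ so large that $\mu\in\Lambda_s$ and $\xi$ comes from
$H^i(X,L\otimes\D_+^s)$. Let $z$ be as in Proposition \ref{idempotent}. For
every $u\in\Dist(G)$, the operator $uz$ maps $\O_X$ into $\O_X^q$. By
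(\ref{level}), every local section of $L\otimes\D^s_+$ kills $\O_X^q$. So
precomposition with $uz$ is zero on the sheaf $L\otimes\D_+^s$, and $\xi uz=0$.
Thus $Vz=0$, and hence $zV^*=0$. This contradicts $zL(\mu)\ne0$. \qed

\subsection{Special orbits}

To replace $h^\vee$ by $h$ we need a vanishing theorem in characteristic zero.
In this subsection the base field is $\CC$, and $\g$ is the Lie algebra of $G$.
We use the following known results.
\begin{itemize}
\item[(a)] The moment map $\phi:T^*X\to\g^*$ is projective and semismall. That
is, for $e$ in a nilpotent orbit ${\bf O}$ in the image of $\phi$ we have
$\dim\phi^{-1}(e)\le n-\frac12\dim{\bf O}$ (see \cite{BM}).
\item[(b)] The associated variety of a primitive ideal of $U(\g)$ with integral
central character is the closure of a special nilpotent orbit (see \cite{BV1},
\cite{BV2}, \cite{BoBr}).
\item[(c)] Every non-zero special orbit has dimension at least $2h-2$.
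\end{itemize}
Assertion (c) can be read off from \cite[Sections 6.3 and 8.4]{CM}. In the
simply laced types the minimal orbit has dimension $2h-2$. In types $B_m$,
$C_m$, $F_4$ and $G_2$ the smallest non-zero special orbits are
$[3,1^{2m-2}]$, $[2^2,1^{2m-4}]$, $\tilde A_1$ and $G_2(a_1)$. Their dimensions
are $4m-2$, $4m-2$, $22$ and $10$.

\begin{Proposition}\label{charzero}
Let $\nu,\nu'\in\Sigma$ and assume that $\nu+\rho$ is singular. Then
$$H^i(X_\CC,E_{\nu'}\otimes\D\otimes E_\nu^*)=0\quad\hbox{for } i>n-h+1.$$
\end{Proposition}

\begin{proof}
Let $H$ be the $i$-th cohomology group, for any $i$, and assume that $H\ne0$.
Our sheaf consists of the differential operators from $E_\nu$ to $E_{\nu'}$, so
$H$ is a $U(\g)$-bimodule. Filter $H$ by the order of operators. The left and
the right action induce the same $\Sym\g$-module structure on $\gr H$. This
module is a subquotient of the $i$-th cohomology of the pull-back of
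$E_{\nu'}\otimes E_\nu^*$ to $T^*X$. Since $\phi$ is projective, $\gr H$ is
finitely generated and supported on
$$Y_i=\{e\in\g^*:\dim\phi^{-1}(e)\ge i\}.$$

Let $\xi_1,\dots,\xi_r$ generate $H$ as a left module, and let $I$ be the
annihilator of $H$ as a right module. The map $u\mapsto(\xi_1u,\dots,\xi_ru)$
embeds $U(\g)/I$ into $H^{\oplus r}$ as a right module. Hence the associated
variety of $I$ is contained in $Y_i$.

The centre of $U(\g)$ acts on local sections of $E_\nu$ by the character with
Harish-Chandra parameter $\nu+\rho$. Let $J$ be a primitive ideal containing
$I$. Its central character is integral and singular, so $J$ has infinite
codimension. By (b), its associated variety is the closure of a non-zero
special orbit ${\bf O}$. Since ${\bf O}\subset Y_i$, assertions (a) and (c)
give $i\le n-\frac12\dim{\bf O}\le n-h+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for large $p$}

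Let $\D^{\rm cr}$ be the sheaf of crystalline differential operators, that is,
the enveloping algebra of the tangent Lie algebroid. It is defined and flat
over $\ZZ$, its formation commutes with base change, and
$\gr\D^{\rm cr}=\Sym T_X$. In characteristic zero it equals $\D$. For vector
bundles $E,E'$ set $\D^{\rm cr}(E,E')=E'\otimes\D^{\rm cr}\otimes E^*$. This
sheaf is exact in each argument.

Let $\nu$, $\nu'$ and $i$ be as in Proposition \ref{charzero}. The moment map
is projective over $\ZZ$. So the order filtration shows, as above, that
$H^i(X_\ZZ,\D^{\rm cr}(E_\nu,E_{\nu'}))$ is a finitely generated
$U(\g_\ZZ)$-module. By Proposition \ref{charzero} it is a torsion group, and
hence it is killed by a positive integer. There are only finitely many triples
$(\nu,\nu',i)$ with $i\le n$. By the universal coefficient theorem there is
$p_0$ such that in characteristic $p\ge p_0$
\begin{equation}\label{crys}
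H^i(X,\D^{\rm cr}(E_\nu,E_{\nu'}))=0
\quad\hbox{if } \nu,\nu'\in\Sigma,\ \nu+\rho\hbox{ is singular and } i>n-h+1.
\end{equation}
We enlarge $p_0$ so that Proposition \ref{filtration} applies, and so that the
same $p_0$ works for all the finitely many $P\supset B$.

Now let $p\ge p_0$ and $i>n-h+1$, and let $L$ be a line bundle. Set
$B_s=F^s_*\O_X/\O_X$. By Proposition \ref{filtration} and (\ref{crys}), for all
large $s$ we have
$$H^i(X,\D^{\rm cr}(B_s,F^s_*L))=0.$$
A local section of $\D^{\rm cr}(B_s,F^s_*L)$ acts as an $\O_X^p$-linear map
$B_s\to F^s_*L$. This is the same as an $\O_X^{pq}$-linear map
$\O_X/\O_X^q\to L$. So by (\ref{level}) the inclusion
$L\otimes\D_+^s\subset L\otimes\D_+^{s+1}$ factors, after applying $F^s_*$, as
$$F^s_*(L\otimes\D_+^s)=\cHom_{\O_X}(B_s,F^s_*L)\to
\D^{\rm cr}(B_s,F^s_*L)\to F^s_*(L\otimes\D_+^{s+1}).$$
Therefore it induces the zero map on $H^i$. Passing to the colimit we get
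$H^i(X,L\otimes\D_+)=0$, and Corollary \ref{reduction} finishes the proof.
\qed

\section{Non-vanishing theorems}

In this section $p$ is arbitrary and $P$ is maximal. Let $\O_X(1)$ be the ample
generator of the Picard group, and write $\omega_X=\O_X(-r)$. Following
Kashiwara and Lauritzen \cite{KL}, we use local cohomology sheaves as test
modules. We start with a known lemma.

\begin{Lemma}\label{summand}
If $0\le j<r$ and $q\ge r$, then $\O_X(-j)$ is a direct summand of
$F^s_*\O_X$.
\end{Lemma}

\begin{proof}
Maps $\O_X(-j)\to F^s_*\O_X$ correspond to sections $\sigma$ of $\O_X(jq)$. By
duality, maps $F^s_*\O_X\to\O_X(-j)$ correspond to sections $\tau$ of
$\O_X(r(q-1)-jq)$. Their composition is multiplication by the image of
$\sigma\tau$ under the trace $H^0(X,\omega_X^{1-q})\to k$. This trace is
non-zero, since $X$ is Frobenius split \cite[Theorem 2.2.5]{BK}. Both degrees
are non-negative, so the products $\sigma\tau$ span $H^0(X,\omega_X^{1-q})$ by
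\cite[Theorem 3.1.2]{BK}. Hence one of the compositions is non-zero.
\end{proof}

\begin{Proposition}\label{pair}
Let $Z\subset X$ be a closed local complete intersection of pure codimension
$c$. Let $Y\subset X\setminus Z$ be a smooth projective variety of dimension
$l>0$ with $\omega_Y\simeq\O_Y(-j)$, where $0\le j<r$. Assume that there is an
affine morphism $X\setminus Z\to Y$. Then $\cd_DX\ge l+1-c$.
\end{Proposition}

\begin{proof}
The affine morphism gives $\cd(X\setminus Z)\le l$. So the restriction map
$$H^l(X\setminus Z,\O_X(-j))\to H^l(Y,\omega_Y)=k$$
is surjective. By Lemma \ref{summand}, for large $s$ we get
$$H^l(X\setminus Z,\O_X)\simeq H^l(X\setminus Z,F^s_*\O_X)\ne0,$$
where we may use the absolute Frobenius morphism. Since $H^l(X,\O_X)=0$, it
follows that $H^{l+1}_Z(X,\O_X)\ne0$. The local cohomology sheaves
$\cH^i_Z(\O_X)$ are D-modules, and they vanish for $i\ne c$. Therefore
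$H^{l+1-c}(X,\cH^c_Z(\O_X))\ne0$.
\end{proof}

We apply this to pairs of disjoint Schubert varieties. Such pairs of maximal
total dimension were determined in \cite{MOS} and \cite{HLL}.

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bounds are given by Theorem \ref{main}. For projective spaces and odd
quadrics we have $n-h+1=0$, and there is nothing more to prove. We also have
$\OG(m,2m+1)\simeq S_{m+1}$, and both descriptions give $h=2m$.

Let $X$ be one of the Grassmannians in the table below, and let $U$ denote the
subspace corresponding to a point of $X$. Choose a vector $v$ and a hyperplane
$H$ not containing $v$. In the presence of a form, we take $v$ isotropic and
$H=v'^\perp$ with $v'$ isotropic. Set
$$Z=\{U\subset H\},\qquad Y=\{v\in U\}.$$
For $X=Q_{2m}$, let $Z$ and $Y$ be two disjoint linear subspaces of dimension
$m$. The standard formulas for dimensions and canonical bundles give:
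$$
\begin{array}{l|l|c|c|c|c}
X&Y&\codim Z&\codim Y&r&j\\
\hline
\Gr(a,N)&\Gr(a-1,N-1)&a&N-a&N&N-1\\
\IG(a,2m)&\IG(a-1,2m-2)&a&2m-a&2m-a+1&2m-a\\
\OG(a,N)&\OG(a-1,N-2)&a&N-a-1&N-a-1&N-a-2\\
S_m&S_{m-1}&m-1&m-1&2m-2&2m-4\\
Q_{2m}&\PP^m&m&m&2m&m+1
\end{array}
$$
The ranges in the five lines are $2\le a\le N-2$, $2\le a\le m$,
$2\le a\le(N-3)/2$, $m\ge3$ and $m\ge2$.

In the first three lines $Z$ is the zero scheme, of the expected codimension,
of a section of the dual tautological bundle. In the last two lines $Z$, with
its reduced structure, is smooth. So $Z$ is a local complete intersection.

In the first four lines consider the one-parameter subgroup that scales $v$ and
fixes $H$, or, in the presence of a form, scales $v$ and $v'$ inversely and
fixes their orthogonal complement. In the last line consider the one that
scales the two linear subspaces inversely. In each case $Y$ is a component of
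the fixed locus and $X\setminus Z$ is its attracting set. By the
Bia\l ynicki-Birula theorem, $X\setminus Z\to Y$ is an affine space bundle.

Proposition \ref{pair} now gives
$$\cd_DX\ge n+1-\codim Z-\codim Y.$$
The sum of the two codimensions equals $h$, except for $\OG(a,N)$ with $N$
even, where it equals $h+1$. This proves the theorem. It also proves the lower
bound $n-h$ for $\OG(a,2m)$ mentioned in the introduction.
\end{proof}

\section{The complement of the diagonal}

Let $P$ be arbitrary again, and let $p$ and $d$ be as in either case of Theorem
\ref{main}. Note that $d<n$. For a vector bundle $E$ set
$E^\vee=E^*\otimes\omega_X$. For two vector bundles set
$$D^i(E,E')=H^i(X,E'\otimes\D\otimes E^*).$$
The sheaf of differential operators from $E$ to $E'$ is the local cohomology
sheaf $\cH^n_\Delta(E'\boxtimes E^\vee)$, and the other local cohomology
sheaves vanish. Hence
\begin{equation}\label{loc}
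D^i(E,E')\simeq H^{n+i}_\Delta(X\times X,E'\boxtimes E^\vee).
\end{equation}
These groups have the following properties:
\begin{enumerate}
\item $D^i(E,E')\simeq D^i(E'^\vee,E^\vee)$.
\item $D^i(E,E')\simeq D^i(F_*E,F_*E')$.
\item $D^i(\O_X,E')\simeq H^i(X,E')$ for $i>d$.
\item If all cohomology groups of $E'$ vanish, then $D^i(E,E')=0$ for $i>d$.
\end{enumerate}
The first follows from (\ref{loc}) by exchanging the factors. The second holds
because the differential operators are exactly the maps that are
$\O_X^q$-linear for some $q$. The third is Theorem \ref{main}. The fourth
follows from the third and Lemma \ref{quasi}, applied to $\M=\D\otimes E^*$.

\begin{Lemma}\label{negative}
Let $L$ be a line bundle such that $L^\vee$ is ample. Then for every vector
bundle $E$ and every $i>d$ we have
$$D^i(E,L)\simeq H^n(X,L)\otimes H^i(X,E^\vee).$$
\end{Lemma}

\begin{proof}
By Kempf's vanishing theorem and Serre duality, $L$ has cohomology only in
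degree $n$. Set $V=H^n(X,L)=H^0(X,L^\vee)^*$. The non-zero sections of $L^\vee$
have bounded order of vanishing at the points of $X$. So for large $s$ the
evaluation map $V^*\otimes\O_X\to F^s_*L^\vee$ is injective on all fibres.
Applying $(-)^\vee$, which commutes with $F_*$, we get an exact sequence of
vector bundles
$$0\to K\to F^s_*L\to V\otimes\omega_X\to0.$$
The surjection induces an isomorphism on cohomology, so all cohomology groups
of $K$ vanish. Properties 2, 4, 1 and 3 now give, for $i>d$,
\begin{align*}
D^i(E,L)&\simeq D^i(F^s_*E,F^s_*L)\simeq V\otimes D^i(F^s_*E,\omega_X)\\
&\simeq V\otimes D^i(\O_X,F^s_*E^\vee)\simeq V\otimes H^i(X,E^\vee).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{diagonal}]
Let $L$ be as in Lemma \ref{negative}. Then $L\boxtimes L$ has cohomology only
in degree $2n$. Apply the lemma to $E=L^\vee$ and use (\ref{loc}). We see that
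$H^j_\Delta(X\times X,L\boxtimes L)=0$ for $n+d<j<2n$, and that the source and
the target of
$$H^{2n}_\Delta(X\times X,L\boxtimes L)\to H^{2n}(X\times X,L\boxtimes L)$$
have the same finite dimension. This map is surjective, because
$\cd(X\times X\setminus\Delta)<2n$ by Lichtenbaum's theorem. So it is
bijective. The long exact sequence of local cohomology gives
$$H^j(X\times X\setminus\Delta,L\boxtimes L)=0\quad\hbox{for } j\ge n+d.$$
Every coherent sheaf on $X\times X\setminus\Delta$ is a quotient of a direct
sum of such line bundles. By descending induction we get
$\cd(X\times X\setminus\Delta)\le n+d-1$, which gives both upper bounds.

For the lower bound it suffices to find a projective subvariety of dimension
$2n-h$ in $X\times X\setminus\Delta$. If $n=h-1$, we take the product of a
divisor and a point outside it. In the remaining cases of Theorem \ref{sharp}
we take the product $Z\times Y$ from Section 4.
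\end{proof}

\begin{thebibliography}{BoBr}

\bibitem[AK]{AK} H. H. Andersen, M. Kaneda, On the D-affinity of the flag
variety in type $B_2$, \emph{Manuscripta Math.} {\bf 103} (2000), 393--399.

\bibitem[BV1]{BV1} D. Barbasch, D. Vogan, Primitive ideals and orbital
integrals in complex classical groups, \emph{Math. Ann.} {\bf 259} (1982),
153--199.

\bibitem[BV2]{BV2} D. Barbasch, D. Vogan, Primitive ideals and orbital
integrals in complex exceptional groups, \emph{J. Algebra} {\bf 80} (1983),
350--382.

\bibitem[BB]{BB} A. Beilinson, J. Bernstein, Localisation de $\g$-modules,
\emph{C. R. Acad. Sci. Paris} {\bf 292} (1981), 15--18.

\bibitem[BoBr]{BoBr} W. Borho, J.-L. Brylinski, Differential operators on
homogeneous spaces I, \emph{Invent. Math.} {\bf 69} (1982), 437--476.

\bibitem[BM]{BM} W. Borho, R. MacPherson, Partial resolutions of nilpotent
varieties, \emph{Ast\'erisque} {\bf 101--102} (1983), 23--74.

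\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Ha]{Ha} B. Haastert, \"Uber Differentialoperatoren und D-Moduln in
positiver Charakteristik, \emph{Manuscripta Math.} {\bf 58} (1987), 385--415.

\bibitem[HLL]{HLL} H. Hu, C. Li, Z. Liu, Effective good divisibility of
rational homogeneous varieties, arXiv:2212.03439.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups},
second edition, Amer. Math. Soc., 2003.

\bibitem[KL]{KL} M. Kashiwara, N. Lauritzen, Local cohomology and D-affinity in
positive characteristic, \emph{C. R. Math. Acad. Sci. Paris} {\bf 335} (2002),
993--996.

\bibitem[Ke]{Ke} G. Kempf, The Grothendieck--Cousin complex of an induced
representation, \emph{Adv. Math.} {\bf 29} (1978), 310--396.

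\bibitem[La]{La} A. Langer, D-affinity and Frobenius morphism on quadrics,
\emph{Int. Math. Res. Not.} (2008), Art. ID rnm145.

\bibitem[MOS]{MOS} R. Mu\~noz, G. Occhetta, L. E. Sol\'a Conde, Maximal
disjoint Schubert cycles in rational homogeneous varieties, arXiv:2211.08216.

\bibitem[Ra]{Ra} F. R\c{a}czka, D-affinity of quadrics revisited,
arXiv:2601.13340.

\bibitem[Sa]{Sa} A. Samokhin, On the D-affinity of flag varieties in positive
characteristic, arXiv:0906.1555.

\bibitem[Sp]{Sp} R. Speiser, Projective varieties of low codimension in
characteristic $p>0$, \emph{Trans. Amer. Math. Soc.} {\bf 240} (1978),
329--343.

\end{thebibliography}

\end{document}
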